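\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Edgeworth expansions for disordered quantum lattice systems]{Edgeworth Expansions of Every Order and Optimal Berry--Esseen Rates for Disordered Quantum Lattice Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy distribution of a finite-range quantum spin Hamiltonian on $n$ lattice sites for a single realization of random couplings. In every dimension and for arbitrary interactions, weak random fields with stretched exponential tails make the Edgeworth expansion valid to every order in any product state with non-degenerate local variances. With power tails, the distribution is smooth up to a stretched exponentially small error, also in states with decaying correlations. For Gaussian and other smooth couplings we prove an expansion with remainder $n^{-1/2-1/d}$. For symmetric couplings, the Kolmogorov distance to the normal law is of order $n^{-1}$, in every dimension in the first setting and for $d\le2$ in the last, and this order is optimal. This answers, for disordered systems, a question of Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra, and Scandi.
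\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Energy distributions}
Let $\Lambda=\mathbb{Z}/L_1\mathbb{Z}\times\dots\times\mathbb{Z}/L_d\mathbb{Z}$, equipped with the $\ell^\infty$-distance, and put $n:=|\Lambda|$ and $L:=\max_iL_i\ge n^{1/d}$. Each site carries a finite-dimensional Hilbert space. We consider \emph{local Hamiltonians}
\[
H=\sum_{a\in\cA}\theta_ah_a,\qquad h_a=h_a^*,\quad\|h_a\|\le1,
\]
where $h_a$ acts on a non-empty set $X_a\subset\Lambda$. For a fixed integer $k$, each $X_a$ has cardinality and diameter at most $k$, and each site lies in at most $k$ of these sets. Open boundary conditions are included. The couplings $\theta_a$ are independent real random variables, some of which may be constant.

Given a deterministic state $\rho$, the \emph{energy distribution} is the random probability measure $\mu$ with $\int f\,d\mu=\rho(f(H))$. If $\rho$ is the normalized trace, then $\mu$ is the empirical spectral measure, or density of states, of $H$. Let $\kappa_j$ be the cumulants of $\mu$, write $\sigma^2=\kappa_2$, and set
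\[
F(x):=\mu\big((-\infty,\kappa_1+\sigma x]\big),\qquad\Delta:=\sup_x|F(x)-\Phi(x)|.
\]
Here $\Phi$ is the standard normal distribution function, and we put $\Delta:=1$ if $\sigma=0$. We want to determine the size of $\Delta$ and the energy scale down to which $\mu$ is smooth. The measure $\mu$ is never averaged over the couplings.

The central limit theorem for $\mu$ in product states is due to Hartmann, Mahler, and Hess \cite{HMH}. For the density of states of random spin systems it was proved by Keating, Linden, and Wells \cite{KLW,KLW2}, by Erd\H{o}s and Schr\"oder \cite{ES}, and, in the almost sure sense, by Buzinski and Meckes \cite{BM}. The best known rate is that of Cramer, Brand\~ao, Gu\c{t}\u{a}, Alhambra, and Scandi \cite{CBGAS}. If $\sigma^2\ge cn$ and the couplings are bounded, they obtain
\begin{equation}\label{BE}
\Delta\le Cn^{-1/2}
\end{equation}
for product states, and the same bound up to logarithms for states with exponentially decaying correlations. This estimate is a standard tool in the theory of equilibration; see for instance \cite{FBC}. It gives no asymptotics for the mass of energy windows of length $O(1)$, although the typical distance between eigenvalues is exponentially small.

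A sum of independent spins with equal coefficients shows that \eqref{BE} is sharp. The authors of \cite[Section VI]{CBGAS} raise the question whether a large class of interacting systems converges much faster, possibly even exponentially fast. Earlier, a rate close to $n^{-1}$ had been observed numerically for single samples of a solvable random chain \cite[Section 5.1]{KLW}. For independent classical variables, Klartag and Sodin \cite{KS} proved that weights chosen at random from the sphere give the rate $n^{-1}$. Their proof uses the product form of the characteristic function, which is not available here. We are not aware of an earlier improvement on the exponent in \eqref{BE} for interacting systems with non-commuting terms.

Most of our results are stated under the following assumption.
\begin{itemize}
\item[(P)] The state $\rho$ is a product state, and $\sup_a\E|\theta_a|^j\le b_j<\infty$ for all $j\in\mathbb{N}$. For some $v\in(0,1]$, every site lies in a set $X_a$ with $\Var(\theta_a)\Var_\rho(h_a)\ge v$. We call such indices $a$ \emph{active}.
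\end{itemize}
Put $\lambda_j:=\kappa_j/\sigma^j$ and define polynomials $\mathcal P_j$ by the formal identity
\[
\exp\Big(\sum_{j\ge1}\frac{\lambda_{j+2}}{(j+2)!}z^{j+2}w^j\Big)=1+\sum_{j\ge1}\mathcal P_j(z)w^j.
\]
The \emph{Edgeworth approximation} $G_r$ is the function with $G_r(-\infty)=0$ and Fourier--Stieltjes transform $g_r(u):=e^{-u^2/2}(1+\sum_{j=1}^r\mathcal P_j(iu))$.

\subsection{Expansions of every order}
Our first results need randomness only in an on-site field.
\begin{itemize}
\item[(F)] For every site $x$ there is an index $a(x)$ with $X_{a(x)}=\{x\}$ such that $Z_x:=h_{a(x)}$ satisfies $Z_x^2=1$ and $|\rho(Z_x)|\le1-v$, and $\theta_{a(x)}$ has a density $p_x$.
\end{itemize}

\begin{theorem}\label{thm:all}
Assume {\rm(P)} and {\rm(F)}. Suppose that $p_x(y)\ge\exp(-y^\alpha)$ for all $x$ and all $y\ge y_0$, where $\alpha\in(0,1)$. Then for all integers $r\ge2$ and $K\ge1$ there is $C>0$ such that, with probability at least $1-Cn^{-K}$,
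\[
\sup_x|F(x)-G_r(x)|\le Cn^{-(r+1)/2}.
\]
\end{theorem}

Here and below, constants depend only on $d,k,r,K$ and on the parameters in the assumptions. The theorem applies to $H_0+\lambda\sum_x\xi_xZ_x$, where $H_0$ is \emph{any} local Hamiltonian with bounded couplings, $\lambda>0$ is arbitrarily small, and the $\xi_x$ are independent with density proportional to $\exp(-|y|^{1/2})$. Taking $r$ large gives a local limit theorem on all polynomial scales: with probability at least $1-Cn^{-K}$,
\begin{equation}\label{LLT}
\frac{\sigma}{\delta}\,\mu\big((E,E+\delta]\big)=\Phi'\Big(\frac{E-\kappa_1}{\sigma}\Big)+O(n^{-1/2})
\end{equation}
uniformly in $E\in\mathbb{R}$ and $\delta\in[n^{-K},1]$.

For power tails we obtain a much smaller error, and product states can be replaced by the exponentially clustering states considered in \cite{CBGAS}. These are the states such that, for some $\xi\ge1$,
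\begin{equation}\label{cluster}
|\rho(OO')-\rho(O)\rho(O')|\le\xi\min\{|X|,|X'|\}\,e^{-\dist(X,X')/\xi}\,\|O\|\|O'\|
\end{equation}
whenever $O$ and $O'$ act on disjoint sets $X$ and $X'$. Fix a real even Schwartz function $\cK$ such that $\int e^{itE}\cK(E)\,dE$ equals $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. Write $N(E):=\mu((-\infty,E])$.

\begin{theorem}\label{thm:power}
Assume {\rm(F)}, \eqref{cluster}, and $\sup_a\E|\theta_a|\le b_1$. Suppose that $p_x(y)\ge y^{-\beta}$ for all $x$ and all $y\ge y_0$, where $\beta>1$. Then
\[
\E\sup_E|N(E)-(N*\cK)(E)|\le C\exp\big(-c\,n^{1/(\beta(d+1))}\big).
\]
\end{theorem}

The function $N*\cK$ is entire and has a derivative bounded by $\|\cK\|_\infty$ on $\mathbb{R}$. In particular, the largest weight that $\rho$ gives to an eigenspace of $H$ is stretched exponentially small in expectation. The bound \eqref{BE} only gives $O(n^{-1/2})$ for this weight.

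\subsection{Smooth couplings and the optimal rate of normal approximation}
The next theorem does not rely on large couplings. It covers Gaussian perturbations, of arbitrarily small variance, of any bounded family of couplings. It also covers suitable compactly supported laws.

\begin{theorem}\label{thm:smooth}
Assume {\rm(P)}. Suppose that every $\theta_a$ has a density $q_a^2$, where $q_a\ge0$ is locally absolutely continuous and $\int y^2q_a'(y)^2\,dy\le I$. Then for every $K\ge1$ there is $C>0$ such that, with probability at least $1-Cn^{-K}$,
\[
\sup_x|F(x)-G_2(x)|\le\frac{C}{L\sqrt n}\le Cn^{-1/2-1/d}.
\]
\end{theorem}

In this setting \eqref{LLT} holds for all $\delta\in(0,1]$ with the error $O(n^{-1/2}+(L\delta)^{-1})$. If the couplings are symmetric, the third cumulant is small, and we arrive at a quantum analog of the Klartag--Sodin theorem.

\begin{cor}\label{cor:rate}
Suppose that $\E\theta_a=\E\theta_a^3=0$ for all $a$.
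\begin{enumerate}
\item[(a)] In the setting of Theorem \ref{thm:all}, $\E\Delta\le C/n$ in every dimension.
\item[(b)] In the setting of Theorem \ref{thm:smooth}, $\E\Delta\le C/n+C/(L\sqrt n)$. In particular, $\E\Delta\le C/n$ for $d\le2$.
\item[(c)] Assume {\rm(P)}. If the sites are qubits, the $h_a$ are distinct non-trivial products of Pauli matrices, and $\rho$ is the normalized trace, then $\Delta\ge c/n$ with probability at least $1-Cn^{-K}$.
\end{enumerate}
\end{cor}

Since $\Delta$ is invariant under scaling of $H$, parts (b) and (c) also hold when $(\theta_a)$ is uniform on the unit sphere of $\mathbb{R}^{\cA}$. This includes the chain simulated in \cite{KLW}.

Thus the question from \cite{CBGAS} has a positive answer. By (c), the distance to the normal law itself cannot in general be smaller than $n^{-1}$. Superpolynomial accuracy appears once the smooth corrections are subtracted. We do not reach a truly exponential error, and we say nothing about translation-invariant Hamiltonians. For Gaussian couplings in dimension $d\ge3$ we improve on \eqref{BE} by a power of $n$, but we do not know whether the rate $n^{-1}$ holds.

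\subsection*{Organization}
Section \ref{sec:prelim} reduces the problem to long-time bounds on the amplitude $\rho(e^{itH})$. In Section \ref{sec:large} we obtain such bounds from nearly conserved spins at sites with a large field, and prove Theorems \ref{thm:all} and \ref{thm:power}. In Section \ref{sec:smooth} we prove Theorem \ref{thm:smooth}, using the fact that a rescaling of the couplings in a region is a change of time in that region. Corollary \ref{cor:rate} is proved in Section \ref{sec:rate}.

\section{Preliminaries}\label{sec:prelim}

All claims are trivial for bounded $n$, so we assume that $n$ is large. We set
\[
\varphi(t):=\rho(e^{itH}),\qquad\tilde\varphi(u):=e^{-iu\kappa_1/\sigma}\varphi(u/\sigma),\qquad\gamma:=\frac1{4d}.
\]
Write $a\sim b$ if $X_a\cap X_b\ne\emptyset$. Each index has at most $k^2$ neighbors, including itself, and $|\cA|\le kn$. For $R\subset\cA$ put $H_R:=\sum_{a\in R}\theta_ah_a$.

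We use Esseen's smoothing inequality \cite[Chapter V, Theorem 2]{Petrov}. Let $F_1$ be a distribution function, and let $F_2$ be differentiable, of bounded variation, and with the same limits at $\pm\infty$. If $f_1,f_2$ are their Fourier--Stieltjes transforms, then for all $T>0$
\begin{equation}\label{Esseen}
\|F_1-F_2\|_\infty\le C\int_{-T}^T\frac{|f_1(u)-f_2(u)|}{|u|}\,du+\frac{C\|F_2'\|_\infty}{T}.
\end{equation}
Assumption (P) is in force for the rest of this section.

\subsection{Cumulants}
The first lemma is a standard cluster expansion; compare \cite{WA}.

\begin{lem}\label{lem:cluster}
Let $\Theta:=\max_a|\theta_a|$. For $|t|\le c/\Theta$ we have $\varphi(t)\ne0$ and, for every $m\ge1$,
\[
\Big|\log\varphi(t)-\sum_{j=1}^{m-1}\kappa_j\frac{(it)^j}{j!}\Big|\le C_m\,n(\Theta|t|)^m.
\]
\end{lem}

\begin{proof}
Let $t$ be complex and expand $\varphi(t)$ into monomials in the couplings. For $S\subset\cA$, let $w(S)$ be the sum of the monomials in which exactly the variables $\theta_a$, $a\in S$, occur. Then $|w(S)|\le(e^{|t|\Theta}-1)^{|S|}$ and
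\[
w(S)=\sum_{R\subset S}(-1)^{|S\setminus R|}\rho(e^{itH_R}).
\]
As $\rho$ is a product state, $w(S)$ factorizes over the connected components of $S$. Hence $\varphi(t)=\sum_Sw(S)$ is a polymer partition function. The polymers are the connected sets, and two of them are incompatible if they contain neighboring indices.

At most $(ek^2)^j$ connected sets of size $j$ contain a given index. So if $|t|\Theta\le2c$ with $c$ small, then for every polymer $S$ the sum of $|w(S')|e^{|S'|}$ over the polymers $S'$ incompatible with $S$ is at most $|S|$. By the theorem of Koteck\'y and Preiss \cite{KP}, $\log\varphi(t)$ is then given by a convergent sum over clusters, and the clusters incompatible with a given singleton contribute at most $1$ in absolute value. Thus $|\log\varphi|\le kn$ on this disk. Cauchy's estimates give the claim.
\end{proof}

\begin{lem}\label{lem:cumulants}
We have $\E\sigma^2\ge vn/k$. Moreover, for all $j\ge1$ and $m\ge2$,
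\[
|\E\kappa_j|\le C_jn,\qquad\E|\kappa_j-\E\kappa_j|^m\le C_{j,m}n^{m/2}.
\]
\end{lem}

\begin{proof}
The variance $\sigma^2$ is a positive semidefinite quadratic form in the couplings. Therefore $\E\sigma^2\ge\sum_a\Var(\theta_a)\Var_\rho(h_a)$, and there are at least $n/k$ active indices.

The cumulant $\kappa_j$ is a homogeneous polynomial of degree $j$ in the couplings. The coefficient of a monomial with variable set $S$ can be computed after setting all other couplings to zero. Since $|S|\le j$, it is bounded by a constant $C_j$. It vanishes if $S$ is disconnected, because cumulants add under convolution. So $\kappa_j=\sum_{a\in\cA}Y_a$, where $Y_a$ is a polynomial with bounded coefficients in the couplings within graph distance $j$ of $a$. The $Y_a$ split into boundedly many independent families, and Rosenthal's inequality applies to each family.
\end{proof}

\begin{lem}\label{lem:reduction}
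Let $r\ge2$ and $K\ge1$. There is an event of probability at least $1-Cn^{-K}$ on which the following holds. We have $\sigma^2\ge cn$, $|\kappa_j|\le Cn$ for $j\le r+3$, and
\begin{equation}\label{local}
|\tilde\varphi(u)-g_r(u)|\le Cn^{-(r+1)/2}|u|(1+|u|)^Ce^{-u^2/2},\qquad|u|\le n^{1/10}.
\end{equation}
Furthermore, for all $T\ge1$,
\begin{equation}\label{reduction}
\|F-G_r\|_\infty\le C\Big(n^{-(r+1)/2}+\frac1{T\sqrt n}+\int_{n^{-\gamma}}^T\frac{|\varphi(t)|}{t}\,dt\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\varepsilon:=\min\{\gamma/4,1/(2r+8)\}$. By Lemma \ref{lem:cumulants} and Markov's inequality, the bounds on the cumulants and the bound $\Theta\le n^\varepsilon$ hold with the required probability. On this event Lemma \ref{lem:cluster} applies to $|t|\le n^{-\gamma}$. Taking $m=r+4$, we find for $|u|\le n^{1/10}$ that
\[
\log\tilde\varphi(u)+\frac{u^2}2=\sum_{j=1}^{r+1}\frac{\lambda_{j+2}(iu)^{j+2}}{(j+2)!}+O\big(n^{-(r+1)/2}|u|^{r+4}\big),
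\]
where $|\lambda_{j+2}|\le Cn^{-j/2}$. The right-hand side is bounded, so a Taylor expansion of its exponential gives \eqref{local}. Taking $m=3$ and using $3\varepsilon<\gamma$, we get $|\tilde\varphi(u)|\le e^{-u^2/4}$ for $|u|\le\sigma n^{-\gamma}$. Finally, $|g_r(u)|\le Ce^{-u^2/4}$ for all $u$, and $\|G_r'\|_\infty\le C$. Now \eqref{reduction} follows from \eqref{Esseen} with $\sigma T$ in place of $T$.
\end{proof}

\subsection{Factorization over slabs}\label{sec:slabs}
Doubling the Hilbert space of each site, we may assume that $\rho$ is given by a product vector $\psi=\bigotimes_x\psi_x$. This does not change $\mu$. For $X\subset\Lambda$, let $P_X$ be the projection onto $\bigotimes_{x\in X}\psi_x$, tensored with the identity outside $X$, and let $P_X^\perp:=1-P_X$.

Given $t>0$ and a large constant $C_0$, put
\[
\ell:=\lceil C_0(t+n^\gamma)\rceil,\qquad m:=\lfloor L/(3\ell)\rfloor.
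\]
Cutting $\Lambda$ perpendicular to its longest side, choose disjoint slabs $A_1^+,\dots,A_m^+$ of width $3\ell$. Let $A_j$ be the middle third of $A_j^+$, and define
\[
\cA_j^+:=\{a:X_a\subset A_j^+\},\qquad f_j(t):=\big\|P_{A_j}\exp(itH_{\cA_j^+})\psi\big\|^2.
\]
The random variables $f_1(t),\dots,f_m(t)$ are independent. A factorization like the following one was used by Alhambra, Anshu, and Wilming \cite{AAW}. As our couplings may be unbounded, we need a Lieb--Robinson bound \cite{LR} that sums over non-repeating paths, in the spirit of Chen and Lucas \cite{CL}.

\begin{lem}\label{lem:factor}
If $m\ge1$, then $\E|\varphi(t)|\le\prod_{j=1}^m(\E f_j(t))^{1/2}+C\exp(-n^\gamma)$.
\end{lem}

\begin{proof}
Fix $j$, and write $A=A_j$ and $O_R(s):=e^{-isH_R}P_Ae^{isH_R}$. For $R'\subset R$, Duhamel's formula gives
\begin{equation}\label{Duhamel}
\|O_R(s)-O_{R'}(s)\|\le\sum_{b\in R\setminus R'}|\theta_b|\int_0^s\|[h_b,O_{R'}(s')]\|\,ds'.
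\end{equation}
If $X_a\cap A=\emptyset$ and $R':=\{b\in R:b\not\sim a\}$, then $O_{R'}(s)$ commutes with $h_a$. Hence
\[
\|[h_a,O_R(s)]\|\le2\sum_{b\in R,\ b\sim a}|\theta_b|\int_0^s\|[h_b,O_{R'}(s')]\|\,ds'.
\]
Start from \eqref{Duhamel} with $R=\cA$ and $R'=\cA_j^+$, and iterate the last inequality. This produces chains $a_1\sim a_2\sim\cdots$ with $a_1\notin\cA_j^+$. Their members are distinct, since an index that has been removed from $R$ does not return. We have $\dist(X_{a_i},A)>\ell-ik$, so the iteration can be continued up to length $\nu:=\lfloor\ell/k\rfloor$. There we bound the commutator by $2$. There are at most $kn\cdot k^{2\nu}$ chains, so independence gives
\[
\E\big\|O_\cA(t)-O_{\cA_j^+}(t)\big\|\le kn\frac{(2k^2b_1t)^\nu}{\nu!}\le kne^{-\nu}\le kn\exp(-2n^\gamma)
\]
if $C_0$ is large enough.

Since $P_{A_j}\psi=\psi$ for all $j$, we have
\[
|\varphi(t)|\le\Big\|\prod_jP_{A_j}e^{itH}\psi\Big\|=\Big\|\prod_j\big(e^{-itH}P_{A_j}e^{itH}\big)\psi\Big\|.
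\]
Replace $H$ by $H_{\cA_j^+}$ in the $j$-th factor. The new factors are projections acting on disjoint sets, so the resulting norm equals $\prod_jf_j(t)^{1/2}$. Take expectations and add up the $m\le n$ errors.
\end{proof}

\begin{lem}\label{lem:short}
There is a constant $t_0\in(0,1]$ such that $\E|\varphi(t)|\le C\exp(-cn^\gamma)$ for all $t\in[n^{-\gamma},t_0]$.
\end{lem}

\begin{proof}
Fix $j$, write $H^+:=H_{\cA_j^+}$, and choose an active index $a$ with $X:=X_a\subset A_j$. Then $1-f_j(t)\ge g(t)$, where $g(s):=\|P_X^\perp e^{isH^+}\psi\|^2$. We have $g(0)=g'(0)=0$ and $g''(0)=2\|P_X^\perp H^+\psi\|^2$. By independence of the couplings,
\[
\E\|P_X^\perp H^+\psi\|^2\ge\Var(\theta_a)\|P_X^\perp h_a\psi\|^2=\Var(\theta_a)\Var_\rho(h_a)\ge v.
\]
The third derivative of $g$ is bounded by the norm of the triple commutator of $H^+$ with $P_X$, which has bounded expectation. Therefore $\E f_j(t)\le1-vt^2/2$ for $t\le t_0$. Since $m\ge cLn^{-\gamma}\ge cn^{3\gamma}$, Lemma \ref{lem:factor} gives the claim.
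\end{proof}

\section{Large fields: Proofs of Theorems \ref{thm:all} and \ref{thm:power}}\label{sec:large}

A spin in a large field is almost conserved after a small dressing. This is the mechanism of prethermalization \cite{ADHH}, and rare regions of this type have been used to bound transport in disordered chains \cite{DHO}. We show that a moderate number of such spins suffices to dephase the amplitude of the whole system. Assumption (P) is not needed before Section \ref{sec:proofs}.

\subsection{Dressed spins}
The recursion in the next proof is a version of Nenciu's construction of almost invariant projections \cite{Nenciu}. Let $B(x)$ denote the ball of radius $ks$ around $x$, where $s$ is a positive integer.

\begin{lem}\label{lem:dress}
Let $J\ge1$ and $\omega\ge12k^2Js$. Suppose that $\theta_{a(x)}\ge\omega$ and that $|\theta_a|\le J$ for all $a\ne a(x)$ with $X_a\cap B(x)\ne\emptyset$. Then there is a self-adjoint operator $\tilde Z$ acting on $B(x)$ with
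\[
\tilde Z^2=1,\qquad\|\tilde Z-Z_x\|\le\frac{8k^2Js}{\omega},\qquad\|[H,\tilde Z]\|\le2\omega e^{-s}.
\]
\end{lem}

\begin{proof}
Write $H=yZ+V$ with $y=\theta_{a(x)}$ and $Z=Z_x$. The operator $\sgn(Z+\varepsilon V)$ is real analytic near $\varepsilon=0$. Denote its Taylor coefficients, which are self-adjoint, by $Y_0=Z,Y_1,Y_2,\dots$. It squares to $1$ and commutes with $Z+\varepsilon V$. Hence, for $j\ge1$,
\begin{equation}\label{coeff}
ZY_j+Y_jZ=-\sum_{i=1}^{j-1}Y_iY_{j-i},\qquad[Z,Y_j]=-[V,Y_{j-1}].
\end{equation}
Adding these equations gives
\[
Y_j=-\frac Z2\Big([V,Y_{j-1}]+\sum_{i=1}^{j-1}Y_iY_{j-i}\Big).
\]

We claim that, for $j\le s$, the operator $Y_j$ is a finite sum of operators with the following properties. Each acts on a set that contains $x$, has at most $kj+1$ sites, and lies within distance $kj$ of $x$. Moreover, their norms add up to at most $w_j:=(2k^2J)^jj!$. The statement on the supports follows from the recursion by induction. At most $k^2j$ terms of $V$ meet the support of a summand of $Y_{j-1}$, and each has norm at most $J$. So the norms of the summands of $Y_j$ add up to at most
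\[
k^2Jj\,w_{j-1}+\frac12\sum_{i=1}^{j-1}w_iw_{j-i}\le\frac{w_j}2+\frac{w_j}2\sum_{i=1}^{j-1}\binom ji^{-1}\le w_j.
\]
This proves the claim. In the same way, $\|[V,Y_s]\|\le4k^2Js\,w_s$.

Put $Y:=\sum_{j=0}^sy^{-j}Y_j$, which acts on $B(x)$, and $q:=2k^2Js/\omega\le1/6$. Since $y^{-j}w_j\le q^j$ for $j\le s$, we have $\|Y-Z\|\le2q\le1/3$. By \eqref{coeff}, the commutator telescopes to $[H,Y]=y^{-s}[V,Y_s]$, whence $\|[H,Y]\|\le4k^2Js\,6^{-s}$. Now let $\tilde Z:=\sgn Y$. Then $\|\tilde Z-Z\|\le4q$. Moreover,
\[
\tilde Z=\frac1{\pi i}\oint_{|z-1|=1}(z-Y)^{-1}\,dz-1,
\]
and the resolvent has norm at most $3/2$ on the contour. This yields $\|[H,\tilde Z]\|\le5\|[H,Y]\|\le2\omega e^{-s}$.
\end{proof}

\subsection{Decay of the amplitude}

\begin{prop}\label{prop:large}
Assume {\rm(F)} and \eqref{cluster}. There is a constant $C_*=C_*(d,k,v,\xi)$ with the following property. Let $s\in\mathbb{N}$, $J\ge1$, $\omega\ge C_*Js$, and $p_*>0$. Suppose that $\PP(|\theta_a|>J)\le(C_*s^d)^{-1}$ for all $a$, and that $p_x\ge p_*$ on $[\omega,2\omega]$ for all $x$. Then for all $t\ge\pi/\omega$,
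\[
\E|\varphi(t)|\le C\exp\big(-c\min\{s,\,n\omega p_*s^{-d}\}\big)+Cts\omega e^{-s}.
\]
\end{prop}

\begin{proof}
We first select sites with a large field and a moderate environment. We then make their dressed spins exactly conserved and average over the fields at these sites.

\subsubsection*{Step 1: Selection of the sites}
Choose a maximal family of sites with mutual distances larger than $5ks$. It has $m_1\ge n(11ks)^{-d}$ members. Their balls $B(x)$ have mutual distance larger than $3ks$, so no set $X_a$ meets two of them.

The interval $[\omega,2\omega]$ contains adjacent intervals of length $\pi/t$ whose total length is at least $\omega/2$. We may therefore generate $\theta_{a(x)}$ as follows. With probability at least $\omega p_*/2$ the site $x$ is \emph{marked}, and then $\theta_{a(x)}=y_x+\delta_x$, where $y_x\ge\omega$ and $\delta_x$ is uniform on $[0,\pi/t]$ and independent of $y_x$. Otherwise $\theta_{a(x)}$ is drawn from the remaining part of its law.

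Call a member $x$ of the family \emph{good} if it is marked and $|\theta_a|\le J$ for all $a\ne a(x)$ with $X_a\cap B(x)\neq\emptyset$. There are at most $k(3ks)^d$ such indices. So for large $C_*$, the members are good independently with probability at least $\omega p_*/4$ each. Put $\nu:=m_1\omega p_*/8$ and $m:=\lfloor\min\{s,\nu\}\rfloor$. By Chernoff's bound, there are at least $m$ good sites, except with probability $e^{-\nu/4}$.

On this event, label the first $m$ good sites by $1,\dots,m$, and condition on everything except $\delta_1,\dots,\delta_m$. Then
\[
H=H^0+\sum_{j=1}^m\delta_jZ_j,
\]
where $H^0$ is fixed and the $\delta_j$ are independent and uniform on $[0,\pi/t]$.

\subsubsection*{Step 2: Exact conservation}
Lemma \ref{lem:dress}, applied to $H^0$, gives self-adjoint involutions $\tilde Z_1,\dots,\tilde Z_m$ acting on disjoint balls. The differences $R_j:=Z_j-\tilde Z_j$ act on the same balls and satisfy $\|R_j\|\le\eta:=8k^2/C_*$.

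The maps $O\mapsto(O+\tilde Z_jO\tilde Z_j)/2$ are commuting contractions. Let $H'$ be the image of $H^0$ under their composition. Then $H'$ commutes with every $\tilde Z_j$, and
\[
\|H'-H^0\|\le\frac12\sum_j\|[H^0,\tilde Z_j]\|\le s\omega e^{-s}.
\]
Up to an error $ts\omega e^{-s}$, we may thus replace $e^{itH}$ by
\[
U:=\exp\Big(it\Big(H'+\sum_j\delta_j\tilde Z_j+\sum_j\delta_jR_j\Big)\Big).
\]
Expand $U$ into a Dyson series in the perturbation $\sum_j\delta_jR_j$. For $S\subset\{1,\dots,m\}$, collect the terms in which exactly the operators $R_j$, $j\in S$, occur. If $j\notin S$, then $\tilde Z_j$ commutes with every factor in these terms. Consequently,
\begin{equation}\label{Dyson}
U=\sum_SW_S\exp\Big(it\sum_{j\notin S}\delta_j\tilde Z_j\Big),\qquad\|W_S\|\le(e^{\pi\eta}-1)^{|S|},
\end{equation}
where $W_S$ depends only on $(\delta_j)_{j\in S}$. The norm bound uses $t\delta_j\|R_j\|\le\pi\eta$.

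\subsubsection*{Step 3: Averaging over the fields}
Fix $S$. For $z\in\{-1,1\}^{S^c}$, let $\Pi_z:=\prod_{j\notin S}(1+z_j\tilde Z_j)/2$. If $\eta\le v/2$, each factor has expectation at most $1-v/4$ in the state $\rho$. Removing the factors one at a time by means of \eqref{cluster}, and using $m\le s$, we obtain
\[
\rho(\Pi_z)\le(1-v/4)^{m-|S|}+m\xi(3ks)^de^{-s/\xi}\le C\lambda^{2(m-|S|)},
\]
where $\lambda^2:=\max\{1-v/4,\,e^{-1/(2\xi)}\}<1$.

The expectation in $\rho$ of the term indexed by $S$ in \eqref{Dyson} equals
\[
\sum_z\rho(W_S\Pi_z)\exp\Big(it\sum_{j\notin S}z_j\delta_j\Big).
\]
The exponentials are orthonormal functions of $(\delta_j)_{j\notin S}$, because $e^{2it\delta_j}$ has mean zero. By the Cauchy--Schwarz inequality, the mean square of this sum over those variables is
\[
\sum_z|\rho(W_S\Pi_z)|^2\le\sum_z\rho(W_S\Pi_zW_S^*)\rho(\Pi_z)\le C\|W_S\|^2\lambda^{2(m-|S|)}.
\]
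Summing over $S$, we see that the conditional expectation of $|\rho(U)|$ is at most $C(\lambda+e^{\pi\eta}-1)^m$. For large $C_*$ this is bounded by $Ce^{-cm}$. Adding the errors from Steps 1 and 2 proves the proposition.
\end{proof}

\subsection{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:all}]
A product state satisfies \eqref{cluster} with $\xi=1$. Choose $\varepsilon>0$ with $\alpha(1+3\varepsilon)<1$, and put
\[
s:=\lceil(\log n)^{1+\varepsilon}\rceil,\quad J:=(\log n)^\varepsilon,\quad\omega:=C_*Js,\quad p_*:=\exp(-(2\omega)^\alpha).
\]
Then $p_*=n^{-o(1)}$. For large fixed $j$ and large $n$ we have $\PP(|\theta_a|>J)\le b_jJ^{-j}\le(C_*s^d)^{-1}$. Let $T:=n^r$. Lemma \ref{lem:short} for $t\le t_0$ and Proposition \ref{prop:large} for $t\ge t_0$ give
\[
\E\int_{n^{-\gamma}}^T\frac{|\varphi(t)|}t\,dt\le Cn^{r+1}\exp\big(-c(\log n)^{1+\varepsilon}\big).
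\]
By Markov's inequality, the integral is at most $n^{-r}$ with probability at least $1-Cn^{-K}$. The theorem follows from \eqref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
We may assume $b_1\ge1$. Put
\[
s:=\lceil n^{1/(\beta(d+1))}\rceil,\quad J:=C_*b_1s^d,\quad\omega:=C_*Js,\quad p_*:=(2\omega)^{-\beta}.
\]
Proposition \ref{prop:large} applies to all $t\ge1$, and $n\omega p_*s^{-d}\ge cns^{1-\beta(d+1)}\ge cs$. The Fourier--Stieltjes transforms of $N$ and $N*\cK$ agree on $[-1,1]$ and differ by at most $C|\varphi(t)|$ elsewhere. Also $\|(N*\cK)'\|_\infty\le\|\cK\|_\infty$. Hence \eqref{Esseen} with $T:=e^{s/2}$ gives
\[
\E\|N-N*\cK\|_\infty\le C\int_1^T\frac{\E|\varphi(t)|}t\,dt+\frac CT\le Cse^{-cs}+Cs\omega e^{-s/2}.
\]
Since $\omega\le Cs^{d+1}$, this is the claimed bound.
\end{proof}

\section{Smooth couplings: Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

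We use the slabs of Section \ref{sec:slabs} at a time $t\ge t_0$. Fix one of them and drop the index $j$. Write
\[
P:=P_A,\qquad H^+:=H_{\cA^+},\qquad U(s):=e^{isH^+},\qquad M:=|A|.
\]
Note that $M\ge\ell\ge\max\{t,n^\gamma\}$ and $|\cA^+|\le3kM$. In this section, $\theta$ stands for the vector $(\theta_a)_{a\in\cA^+}$, and $f(\theta,s):=\|PU(s)\psi\|^2$. The proof rests on the identity
\begin{equation}\label{scaling}
f((1+u)\theta,t)=f(\theta,(1+u)t).
\end{equation}
The law of $\theta$ hardly changes under a dilation with $u\ll M^{-1/2}$, while a return to the range of $P$ lasts only for a time of order $M^{-1/2}$. For large $t$, such a dilation shifts time by much more than this. Dilations of the disorder have been used for Wegner estimates of one-particle operators by Klopp \cite{Klopp}.

\subsection*{Step 1: Returns are short}

\begin{lem}\label{lem:comm}
There are a constant $C_1\ge1$ and a set $\Omega$ with $\PP(\theta\notin\Omega)\le C/M$ such that for all $\theta\in\Omega$ and $\tau>0$,
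\[
\|PU(\tau)P\|\le C_1\Big(\frac1{\tau\sqrt M}+\tau\Big).
\]
\end{lem}

\begin{proof}
Let $\cA^0$ be the set of indices $a$ such that $X_b\subset A$ for all $b\sim a$. It contains at least $M/(2k)$ active indices. Define
\[
B:=\sum_{a\in\cA^0}(\theta_a-\E\theta_a)P_{X_a}h_aP_{X_a}^\perp,\qquad D:=[B,H^+],\qquad\zeta:=\langle\psi,D\psi\rangle.
\]
Both $B$ and $D$ act on $A$, and $BP=0$. Since $P_{X_a}^\perp h_a\psi=(h_a-\rho(h_a))\psi$, we have
\[
\zeta=\langle B^*\psi,H^+\psi\rangle=\sum_{a\in\cA^0}\sum_{b\sim a}(\theta_a-\E\theta_a)\,\theta_b\big(\rho(h_ah_b)-\rho(h_a)\rho(h_b)\big).
\]
Thus $\E\zeta=\sum_{a\in\cA^0}\Var(\theta_a)\Var_\rho(h_a)\ge cM$ and $\E|\zeta-\E\zeta|^2\le CM$. Let $\Omega$ be the set where $|\zeta|\ge cM/2$ and $\sum_{a\in\cA^+}\theta_a^4\le CM$. By Chebyshev's inequality, it has the required probability.

If $O$ acts on $A$, then $\|OP\|=\|O\psi\|$. The operators $B^*$ and $D$ are sums of $O(M)$ local terms with bounded overlap, and terms with disjoint supports are uncorrelated in $\psi$. Hence, on $\Omega$,
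\[
\|PB\|=\|B^*\psi\|\le C\sqrt M,\qquad\|(D-\zeta)P\|\le C\sqrt M,\qquad\|[H^+,D]\|\le CM.
\]
The last two bounds give $\|(D-\zeta)U(s)P\|\le C\sqrt M+CsM$ for $s\ge0$. Multiplying the identity
\[
BU(\tau)-U(\tau)B=i\int_0^\tau U(\tau-s)DU(s)\,ds
\]
by $P$ on both sides, we obtain
\[
PBU(\tau)P=i\tau\zeta\,PU(\tau)P+i\int_0^\tau PU(\tau-s)(D-\zeta)U(s)P\,ds.
\]
Therefore $\tau M\|PU(\tau)P\|\le C(\sqrt M+\tau\sqrt M+\tau^2M)$, which implies the claim.
\end{proof}

Let $q\ge2$ be an integer with $16C_1^2q^3\le\sqrt M$, and put $\tau:=4C_1q/\sqrt M$. For $\theta\in\Omega$ and $1\le j<q$, the lemma gives $\|PU(j\tau)P\|\le1/(2q)$. Consider the projections $\Pi_j:=U(t+j\tau)^*PU(t+j\tau)$, $0\le j<q$. The norm of their sum equals the norm of the block matrix $(\Pi_i\Pi_j)_{i,j}$, and is therefore at most $\max_i\sum_j\|\Pi_i\Pi_j\|\le3/2$. Together with \eqref{scaling}, this yields
\begin{equation}\label{few}
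\sum_{j=0}^{q-1}f((1+u_j)\theta,t)\le\frac32\qquad\text{for }\theta\in\Omega,\quad u_j:=\frac{j\tau}t\le\frac{4C_1q^2}{t\sqrt M}.
\end{equation}

\subsection*{Step 2: Dilating the couplings}
The curve $s\mapsto e^{s/2}q_a(e^s\,\cdot)$ in $L^2(\mathbb{R})$ has speed at most $1/2+\sqrt I$. So for small $u\ge0$, the Hellinger affinity of the laws of $\theta_a$ and $(1+u)\theta_a$ is at least $1-Cu^2$. The affinity is multiplicative for product measures, and the squared total variation distance is at most one minus the squared affinity. Hence the total variation distance $d(u)$ between the laws of $\theta$ and $(1+u)\theta$ satisfies
\begin{equation}\label{TV}
d(u)^2\le1-\exp(-Cu^2M).
\end{equation}
This applies to all $u_j$ in \eqref{few}, as $u_j\le CM^{-1/6}$.

\begin{lem}\label{lem:slab}
For $t\ge t_0$ we have $\E f(\theta,t)\le\min\{1-c,\,Ct^{-1/6}\}$.
\end{lem}

\begin{proof}
First take $q=2$ and let $\mathcal G:=\{\theta:f(\theta,t)>3/4\}$. By \eqref{few}, $\theta\in\mathcal G\cap\Omega$ implies $(1+u_1)\theta\notin\mathcal G$. Hence
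\[
\PP(\theta\in\mathcal G)-d(u_1)\le\PP((1+u_1)\theta\in\mathcal G)\le\PP(\theta\notin\mathcal G)+C/M.
\]
Since $u_1^2M\le C/t_0^2$, the bound \eqref{TV} gives $d(u_1)\le1-c$. It follows that $2\PP(\theta\notin\mathcal G)\ge c-C/M$. As $M\ge n^\gamma$ is large, the first estimate follows.

For the second estimate we may assume that $t$ is large. Take $q:=\lfloor c\,t^{1/6}\rfloor$, which is admissible for small $c$ because $M\ge t$. By \eqref{TV}, $d(u_j)\le Cq^2/t$. Averaging \eqref{few}, we conclude that
\[
\E f(\theta,t)\le\frac3{2q}+\frac CM+\frac{Cq^2}t\le Ct^{-1/6}.\qedhere
\]
\end{proof}

\subsection*{Step 3: Conclusion}
Let $T:=c_1L$ with a small constant $c_1>0$. For $t_0\le t\le n^\gamma$ there are $m\ge cn^{3\gamma}$ slabs, so Lemmas \ref{lem:factor} and \ref{lem:slab} give $\E|\varphi(t)|\le C\exp(-cn^\gamma)$. For $n^\gamma\le t\le T$ there are $m\ge\lfloor1/(9C_0c_1)\rfloor$ slabs, and the same lemmas give
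\[
\E|\varphi(t)|\le(Cn^{-\gamma/6})^{m/2}+C\exp(-n^\gamma)\le Cn^{-K-3}
\]
if $c_1$ is small enough in terms of $K$. Lemma \ref{lem:short} covers $n^{-\gamma}\le t\le t_0$. By Markov's inequality, the integral in \eqref{reduction} is at most $n^{-2}$ with probability at least $1-Cn^{-K}$. We apply \eqref{reduction} with $r=2$ and note that $n^{-3/2}\le1/(L\sqrt n)$. This proves Theorem \ref{thm:smooth}. \qed

\begin{rem}
In the presence of a conserved magnetization, the interactions may be deterministic. Assume (P), and suppose that each site has an on-site term $h_x$ with $\Var_\rho(h_x)\ge v$, such that $\sum_{x\in X_a}h_x$ commutes with $h_a$ for all $a$. Suppose that the couplings of these on-site terms have densities $q_x^2$ with $\int(q_x')^2\le I$. Then the conclusion of Theorem \ref{thm:smooth} holds.

Indeed, put $S:=\sum_{x\in A^+}h_x$. Shifting the on-site couplings in $A^+$ by $u$ turns $U(t)$ into $e^{ituS}U(t)$, and \eqref{TV} holds for this shift. For $0<\tau\le c$ we have
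\[
\|Pe^{i\tau S}P\|=\prod_{x\in A}|\rho(e^{i\tau h_x})|\le e^{-c\tau^2M},
\]
so $e^{i\tau S}$ obeys the bound of Lemma \ref{lem:comm}. The rest of the proof is unchanged. This covers the Heisenberg model in a Gaussian random field.
\end{rem}

\section{The rate $n^{-1}$: Proof of Corollary \ref{cor:rate}}\label{sec:rate}

Every cubic monomial in the couplings has mean zero. So $\E\kappa_3=0$, and Lemma \ref{lem:cumulants} gives $\E|\kappa_3|\le C\sqrt n$. On the event of Lemma \ref{lem:reduction} with $r=2$,
\[
\|G_2-\Phi\|_\infty\le C(|\lambda_3|+|\lambda_4|+\lambda_3^2)\le C\Big(\frac{|\kappa_3|}{n^{3/2}}+\frac1n\Big).
\]
Parts (a) and (b) now follow from Theorems \ref{thm:all} and \ref{thm:smooth} with $r=K=2$, since $\Delta\le1$ on the exceptional event.

In the setting of (c), we have $\kappa_1=0$ and $\kappa_4=\rho(H^4)-3\rho(H^2)^2$. Any two of the $h_a$ commute or anticommute, so
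\[
\E\kappa_4=-2\sum_a\E\theta_a^4+\sum_{a\ne b}\E\theta_a^2\,\E\theta_b^2\,\big(\rho(h_ah_bh_ah_b)-1\big)\le-\frac{2v^2n}k.
\]
By Lemma \ref{lem:cumulants}, with probability at least $1-Cn^{-K}$ the conclusions of Lemma \ref{lem:reduction} hold together with $\kappa_4\le-cn$ and $|\kappa_3|\le n^{3/4}$. In that case $|\lambda_4|\ge c/n$ and $\lambda_3^2\le Cn^{-3/2}$.

Fix an even, non-negative function $\chi\in C_c^\infty(-1,1)$ that is not identically zero, and let $\hat\chi(x):=\int e^{iux}\chi(u)\,du$. Integration by parts gives
\[
\Big|\int\chi(u)\big(\tilde\varphi(u)-e^{-u^2/2}\big)\,du\Big|=\Big|\int\hat\chi\,d(F-\Phi)\Big|\le\|\hat\chi'\|_1\,\Delta.
\]
Insert \eqref{local} with $r=2$ on the left-hand side. The polynomial $\mathcal P_1$ is odd and does not contribute, while $\mathcal P_2(iu)=\lambda_4u^4/24-\lambda_3^2u^6/72$. Therefore
\[
\Delta\ge c|\lambda_4|-C\lambda_3^2-Cn^{-3/2}\ge\frac{c'}n
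\]
for large $n$, which proves (c). \qed

\end{document}
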